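\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newenvironment{pf}{\vspace{6pt}\noindent{\em Proof}: }{\hfill$\Box$\vspace{6pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Square-Root Bound for\\ Matching Families in $\Z_m^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k(m,n)$ be the largest size of a {\em matching family} in $\Z_m^n$, where $n\geq2$. Dvir, Gopalan and Yekhanin conjectured that $k(m,n)=O(m^{n/2})$. We prove the conjecture when $m$ has a bounded number of prime factors, counted with multiplicity, and we disprove it in general. In particular, $k(pq,n)=O((pq)^{n/2})$ for all primes $p,q$ and all $n$, which improves the bound $O((pq)^{0.625n+0.125})$ of Chee {\it et al.} For arbitrary $m$, we improve the bound $O(m^{n/2+8.47})$ of Dvir and Hu to $O(m^{n/2+1.2})$. The exponent $n/2$ is best possible: we show that $k(m,n)\geq m^{n/2-o(1)}$ for every fixed $n$. Our counterexample gives $k(m,3)\geq m^{3/2+0.04/\ln\ln m}$ for infinitely many $m$.
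\end{abstract}

\section{Introduction}
\label{sec:intro}

{\sc Locally Decodable Codes.}
A {\em locally decodable code} (LDC) \cite{KT00} lets a randomized decoder retrieve any one symbol of a message from a few positions of a corrupted codeword. The {\em matching vector codes} (MV codes) of Yekhanin \cite{Yek08}, Efremenko \cite{Efr12} and Dvir {\it et al.}~\cite{DGY11} achieve this with a constant number of queries and subexponential length. Their length is governed by the following combinatorial object.

{\sc Matching Families.}
Let $m,n\geq2$ be integers. We write $\ip{\bu}{\bv}$ for the dot product of two vectors, and $[k]$ for $\{1,\ldots,k\}$.

\begin{definition}
{\em (Matching Family)}
The pairs $(\bu_i,\bv_i)\in\Z_m^n\times\Z_m^n$, where $i\in[k]$, form a {\em matching family} of {\em size} $k$ if $\ip{\bu_i}{\bv_j}=0$ holds exactly when $i=j$. The largest possible size is denoted by $k(m,n)$.
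\end{definition}

A family of size $k$ gives an MV code with message length $k$ and codeword length $N=m^n$ \cite{DGY11}. Upper bounds for $k(m,n)$ are therefore lower bounds for the length of such codes.

{\sc Bounds.}
Dvir {\it et al.}~\cite{DGY11} proved that $k(m,n)\leq m^{n-1+o(1)}$ as $m\to\infty$, and that $k(p,n)\leq4p^{n/2}+2$ for every prime $p$. They conjectured that
\begin{equation}
\label{eq:conj}
k(m,n)=O(m^{n/2})
\end{equation}
for all $m$ and $n$. Chee, Ling, Wang and Zhang \cite{CLWZ13} considered $m=pq$ for distinct primes $p,q$. They obtained $k(m,n)=O(m^{0.625n+0.125})$ when $n$ is fixed, $p\to\infty$ and $p/q\to1$. Bhowmick {\it et al.}~\cite{BDL14} showed that $k(m,n)\leq m^{n/2+O(\log m)}$. To our knowledge, the best general bound for large $m$ is that of Dvir and Hu \cite{DH13}, namely $k(m,n)\leq100m^{n/2+8.47}$, where $8.47$ may be replaced by $4+o(1)$ if $m$ is squarefree.

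In the other direction, Yuan {\it et al.}~\cite{YGK12} constructed families with size of order $m^{n/2-1}$ for fixed $n$. Building on work of Hunter {\it et al.}~\cite{HPVZ26}, Pohoata \cite{Poh26} recently showed that, for each $\epsilon>0$, the bound $k(p,3)\geq p^{3/2-\epsilon}$ holds for a set of primes $p$ of positive relative density.

{\sc Our Results.}
Let $\omega(m)$ and $\Omega(m)$ count the prime factors of $m$ without and with multiplicity, respectively. We show the following.
\begin{enumerate}
\item The conjecture (\ref{eq:conj}) is true when $\Omega(m)$ is bounded. In particular, $k(pq,n)=O((pq)^{n/2})$ with an absolute constant and with no condition on $p$, $q$ or $n$. For prime powers, (\ref{eq:conj}) holds up to a factor $O(\log m)$ (Theorem \ref{thm:main}).
\item For all $m$ and $n$, we have $k(m,n)=O(m^{n/2+1.2})$ (Theorem \ref{thm:main}). Hence MV codes have length $N\geq k^{4/3-o(1)}$, whatever the number of queries. The bound in \cite{DH13} was $N>k^{19/18}$.
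\item For fixed $n$, we have $k(m,n)\geq m^{n/2-o(1)}$ as $m\to\infty$ (Theorem \ref{thm:lower}). It follows that $k(m,n)=m^{n/2+o(1)}$ for $m=pq$, for prime powers, and for a set of integers $m$ of density 1.
\item The conjecture (\ref{eq:conj}) is false for $n=3$, even if any fixed power of $\log m$ is allowed as an extra factor. There are infinitely many squarefree $m$ with $k(m,3)\geq m^{3/2+0.04/\ln\ln m}$ (Theorem \ref{thm:counter}).
\end{enumerate}
We do not decide whether $k(m,n)\leq m^{n/2+o(1)}$ for {\em all} $m$.

{\sc Our Techniques.}
The upper bound is a matrix argument in the style of Lov\'asz \cite{Lov79}. To a family of size $k$ we attach a $k\times k$ matrix that is a multiple $\lambda I$ of the identity, and whose entries sum to at least $k^2$. This forces $k\leq\lambda$.

The matrix is the entrywise product of matrices $A_p$, one for each prime $p\mid m$. The entry $A_p(i,j)$ gives extra weight to indices $i,j$ whose vectors agree modulo powers of $p$. Subfamilies defined by such congruences are extracted one after another in \cite{BDL14,DH13}, with a loss at each step; we account for all of them at once. The matrices $A_p$ need not be symmetric, so they need not be positive semidefinite. We show instead that $A_p$ is a combination of positive semidefinite matrices with coefficients in a narrow sector of the complex plane. The angles of these sectors add under entrywise products, and it is enough to keep their sum at most $\pi/2$. Vectors that are divisible by a factor of $m$ are handled by the classification into types used in \cite{CLWZ13}.

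For the lower bound $m^{n/2-o(1)}$, we use Pohoata's trace-zero construction \cite{Poh26}. What we add is its extension to every dimension and a choice of number field that works for every modulus.

For the counterexample, we start from integer points near a family of parabolas, as in \cite{HPVZ26}. A congruence condition modulo 4 lets the dot products exceed $p$ without becoming divisible by $p$. This gives more than $1.04p^{3/2}$ pairs whose pattern of zero dot products modulo $p$ is triangular. We combine many primes by the standard level-set argument from the theory of Sperner capacity \cite{GKV92,Alo98}.

{\sc Related Work.}
When $m$ is fixed and $n\to\infty$, the problem has a different character. Grolmusz \cite{Gro00} gave superpolynomial families when $\omega(m)\geq2$. The bound $2^{O_m(n/\log n)}$ follows from \cite{BDL14,GGMT24}, and it was recently improved by Doron and Goodman \cite{DG26}. Our upper bounds hold for all $n$, but they are of interest when $m$ is large. A Euclidean analogue of the case $n=3$ was solved by Cohen {\it et al.}~\cite{CPZ25} (upper bound) and Pohoata \cite{Poh26} (lower bound). Our decomposition by orders of characters is an arithmetic relative of the high-low method used in \cite{CPZ25}.

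{\sc Organization.}
Section \ref{sec:mat} introduces normal families and the matrices that we attach to them. The upper bounds are proved in Section \ref{sec:main} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:con} discusses what remains open.

\section{Normal Families and Associated Matrices}
\label{sec:mat}

We denote by $I$ and $J$ the identity matrix and the all-one matrix, by $A^*$ the conjugate transpose of $A$, and by $A\circ B$ the entrywise product of $A$ and $B$. Throughout, $d=n-2$.

\begin{definition}
{\em (Sectorial Cone)}
For $0\leq\theta\leq\pi/2$, let $\cC_\theta$ be the set of square matrices that are finite sums $\sum_\nu c_\nu P_\nu$, where each $P_\nu$ is Hermitian positive semidefinite and each $c_\nu$ is zero or a complex number with $|\arg c_\nu|\leq\theta$.
\end{definition}

The matrices of a given order in $\cC_\theta$ are closed under nonnegative linear combinations.

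\begin{lemma}
\label{lem:product}
{\em (Product Lemma)}
Let $A\in\cC_\theta$.
\begin{enumerate}
\item $FAF^*\in\cC_\theta$ for every matrix $F$ of compatible size.
\item If $B\in\cC_{\theta'}$ has the same order as $A$ and $\theta+\theta'\leq\pi/2$, then $A\circ B\in\cC_{\theta+\theta'}$.
\item The sum of the entries of $A$ has nonnegative real part.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $P$ and $P'$ be positive semidefinite. Then so is $FPF^*$, and so is $P\circ P'$ by the Schur product theorem. Moreover, the entries of $P$ have a nonnegative sum. The three claims follow by linearity, since arguments add under multiplication.
\end{pf}

\begin{lemma}
\label{lem:T}
Let $\kappa\geq1$ be real and let $c\geq1$ be an integer. Let $T$ be the matrix indexed by $\{0,\ldots,c\}$ with $T(a,a')=\kappa^{a-a'}$ for $a\leq a'$ and $T(a,a')=0$ otherwise. Then $T\in\cC_\theta$, where $\theta=\arcsin(1/\kappa)$.
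\end{lemma}

\begin{pf}
Let $S$ have ones in the positions $(a,a+1)$ and zeros elsewhere. Then $T=(I-S/\kappa)^{-1}$, and so
$$T=T(I-S^*/\kappa)T^*.$$
By Lemma \ref{lem:product}, it suffices to show that $I-S^*/\kappa\in\cC_\theta$.

Replacing the $(0,c)$-entry of $S^*$ by $1$ or by $-1$ gives two unitary matrices whose average is $S^*$. If $U$ is unitary, then the spectral theorem writes $I-U/\kappa$ as a combination of orthogonal projections with coefficients $1-\lambda/\kappa$, where $|\lambda|=1$. These coefficients lie on the circle with center $1$ and radius $1/\kappa$. Hence each of them is zero or has argument at most $\theta$ in absolute value.
\end{pf}

\begin{definition}
{\em (Normal Family)}
A matching family in $\Z_m^n$ is {\em normal} if every $\bu_i$ has first coordinate $1$ and every $\bv_i$ has last coordinate $1$. We denote by $k^*(m,n)$ the largest size of a normal family, and we set $k^*(1,n)=1$.
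\end{definition}

Fix a normal family of size $k$. Since $\ip{\bu_i}{\bv_i}=0$, there are $\bx_i,\by_i\in\Z_m^d$ and $z_i\in\Z_m$ such that
$$\bu_i=(1,\bx_i,z_i),\quad \bv_i=(\ip{\bx_i}{\by_i}-z_i,\,-\by_i,\,1).$$
We define
\begin{equation}
\label{eq:D}
D_{ij}=-\ip{\bu_j}{\bv_i}=z_i-z_j+\ip{\by_i}{\bx_j-\bx_i}.
\end{equation}
Thus $D_{ij}=0$ in $\Z_m$ if and only if $i=j$.

Fix also a prime $p\mid m$, and let $p^e$ be the largest power of $p$ dividing $m$. For $a,b,c\in\{0,\ldots,e\}$, we define $k\times k$ matrices $E_{a,b}$ and $Z_c$ as follows:
\begin{itemize}
\item $E_{a,b}(i,j)=1$ if $\bx_i\equiv\bx_j\pmod{p^a}$ and $\by_i\equiv\by_j\pmod{p^b}$, and $E_{a,b}(i,j)=0$ otherwise;
\item $Z_c(i,j)=p^c$ if $D_{ij}\equiv0\pmod{p^c}$, and $Z_c(i,j)=0$ otherwise.
\end{itemize}
For an additive character $\chi$ of $\Z_m$, let $W_\chi$ be the matrix with entries $\chi(D_{ij})$. The characters of order dividing $p^c$ are those that factor through $\Z_{p^c}$. By orthogonality,
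\begin{equation}
\label{eq:Z}
Z_c=\sum_{\chi:\ {\rm ord}(\chi)\mid p^c}W_\chi .
\end{equation}
The next two lemmas treat the characters of small order and of large order, respectively.

\begin{lemma}
\label{lem:low}
If $1\leq a+b\leq e$, then $E_{a,b}\circ Z_{a+b-1}$ is positive semidefinite.
\end{lemma}

\begin{pf}
The condition $E_{a,b}(i,j)=1$ is an equivalence relation on $[k]$. Fix one of its classes and an index $l$ in that class, and put $g_i=z_i-\ip{\by_l}{\bx_i}$. For $i,j$ in the class,
$$D_{ij}-(g_i-g_j)=\ip{\by_i-\by_l}{\bx_j-\bx_i},$$
which is divisible by $p^{a+b}$. So $Z_{a+b-1}(i,j)\neq0$ if and only if $g_i\equiv g_j\pmod{p^{a+b-1}}$. Hence $E_{a,b}\circ Z_{a+b-1}$ is a positive multiple of the 0-1 matrix of an equivalence relation. Such a matrix is a direct sum of all-one blocks.
\end{pf}

\begin{lemma}
\label{lem:high}
Let $\kappa\geq1$, $\beta=\kappa p^{d/2}$ and $\theta=\arcsin(1/\kappa)$. If $\chi$ has order $p^c$, where $1\leq c\leq e$, then
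\begin{equation}
\label{eq:high}
\sum_{a+b\leq c}\beta^{a+b}E_{a,b}\circ W_\chi\in\cC_\theta .
\end{equation}
\end{lemma}

\begin{pf}
We regard $\chi$ as a faithful character of $\Z_{p^c}$. For each $\bw\in\Z_{p^c}^d$, let $F_\bw$ be the matrix with rows $i\in[k]$ and columns $a\in\{0,\ldots,c\}$ given by
$$F_\bw(i,a)=p^{-d(c-a)/2}\,\chi\big(z_i+\ip{\by_i}{\bw-\bx_i}\big)$$
if $\bw\equiv\bx_i\pmod{p^a}$, and $F_\bw(i,a)=0$ otherwise. We claim that, for $0\leq a\leq a'\leq c$,
\begin{multline}
\label{eq:gram}
\sum_\bw F_\bw(i,a)\overline{F_\bw(j,a')}\\
=p^{-d(a'-a)/2}E_{a,c-a'}(i,j)\,\chi(D_{ij}).
\end{multline}
Both sides vanish unless $\bx_i\equiv\bx_j\pmod{p^a}$. If this congruence holds, then the nonzero terms are those with $\bw=\bx_j+p^{a'}\mathbf{h}$, where $\mathbf{h}\in\Z_{p^{c-a'}}^d$. By (\ref{eq:D}), the left side equals
$$p^{-d(2c-a-a')/2}\chi(D_{ij})\sum_{\mathbf{h}}\chi\big(p^{a'}\ip{\by_i-\by_j}{\mathbf{h}}\big).$$
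The last sum is $p^{d(c-a')}$ if $\by_i\equiv\by_j\pmod{p^{c-a'}}$, and is $0$ otherwise. This proves (\ref{eq:gram}).

Now multiply (\ref{eq:gram}) by $\beta^c\kappa^{a-a'}$ and put $b=c-a'$. The right side becomes $\beta^{a+b}E_{a,b}(i,j)\chi(D_{ij})$. Summing over all $a\leq a'$, we find that the matrix in (\ref{eq:high}) equals
$$\beta^c\sum_\bw F_\bw TF_\bw^*,$$
where $T$ is the matrix of Lemma \ref{lem:T}. It lies in $\cC_\theta$ by Lemmas \ref{lem:product} and \ref{lem:T}.
\end{pf}

\section{Main Result}
\label{sec:main}

We first combine the lemmas of Section \ref{sec:mat} into a positivity property for a single prime. We then multiply over the primes dividing $m$ to bound $k^*(m,n)$. Finally, we reduce arbitrary matching families to normal ones.

\subsection{A Positivity Property}

We keep the notation of Section \ref{sec:mat}. Given $\kappa\geq1$, let $\beta=\kappa p^{d/2}$ and
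\begin{equation}
\label{eq:A}
A_p=\sum_{a+b\leq e}\beta^{a+b}E_{a,b}\circ Z_e .
\end{equation}

\begin{theorem}
\label{thm:pos}
{\em (Positivity Property)}
We have $A_p-J\in\cC_\theta$, where $\theta=\arcsin(1/\kappa)$.
\end{theorem}

\begin{pf}
In the $(a,b)$-term of (\ref{eq:A}), expand $Z_e$ by (\ref{eq:Z}) and separate the characters of order less than $p^{a+b}$ from the others. This gives
\begin{equation*}
\begin{split}
A_p={}&\sum_{1\leq a+b\leq e}\beta^{a+b}E_{a,b}\circ Z_{a+b-1}\\
&+\sum_{c=0}^e\ \sum_{{\rm ord}(\chi)=p^c}\ \sum_{a+b\leq c}\beta^{a+b}E_{a,b}\circ W_\chi .
\end{split}
\end{equation*}
The first sum is positive semidefinite by Lemma \ref{lem:low}. In the second sum, the term with $c=0$ is $J$, and the terms with $c\geq1$ lie in $\cC_\theta$ by Lemma \ref{lem:high}.
\end{pf}

\subsection{On the Largest Normal Family}

Write $m=\prod_pp^{e_p}$. We call real numbers $\kappa_p\geq1$, indexed by the primes $p\mid m$, {\em admissible} if
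\begin{equation}
\label{eq:adm}
\sum_{p\mid m}\arcsin(1/\kappa_p)\leq\pi/2 .
\end{equation}

\begin{theorem}
\label{thm:normal}
Let the $\kappa_p$ be admissible and let $\beta_p=\kappa_pp^{d/2}$. Then $k^*(m,n)\leq mQ$, where
\begin{equation}
\label{eq:Q}
Q=\prod_{p\mid m}\ \sum_{c=0}^{e_p}(c+1)\beta_p^c .
\end{equation}
More generally, $k^*(m',n)\leq m'Q$ for every divisor $m'$ of $m$.
\end{theorem}

\begin{pf}
Take a normal family of size $k$ in $\Z_m^n$. Define $A_p$ by (\ref{eq:A}) with $\kappa=\kappa_p$, and let $A$ be the entrywise product of the $A_p$ over all $p\mid m$.

If $i\neq j$, then $D_{ij}\not\equiv0\pmod{p^{e_p}}$ for some $p$, so $A(i,j)=0$. There are $c+1$ pairs $(a,b)$ with $a+b=c$, so $A(i,i)=mQ$. The entries of $A$ therefore sum to $kmQ$.

On the other hand, write $A_p=J+R_p$ and expand the product. Then $A-J$ is a sum of entrywise products of the $R_p$ over nonempty sets of primes. By Theorem \ref{thm:pos}, Lemma \ref{lem:product} and (\ref{eq:adm}), we have $A-J\in\cC_{\pi/2}$. The last part of Lemma \ref{lem:product} now gives $kmQ-k^2\geq0$.

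If $m'\mid m$ and $m'>1$, then the same numbers $\kappa_p$ are admissible for $m'$, and the corresponding product (\ref{eq:Q}) is at most $Q$. The case $m'=1$ is trivial.
\end{pf}

\subsection{On the Largest Matching Family in $\Z_m^n$}

Let $\tau(m)$ be the number of divisors of $m$, and let
$$\rho(m)=\prod_{p\mid m}(1-1/p)^{-1}.$$
Following \cite{CLWZ13}, we say that a pair $(\bu,\bv)$ has {\em type} $(s,t)$ if $s$ is the greatest common divisor of $m$ and the coordinates of $\bu$, and $t$ is defined in the same way from $\bv$.

\begin{lemma}
\label{lem:11}
A matching family in $\Z_m^n$ whose pairs all have type $(1,1)$ has size at most $\rho(m)^2k^*(m,n)$.
\end{lemma}

\begin{pf}
Choose $M\in{\rm GL}_n(\Z_m)$ uniformly at random, and replace each pair $(\bu,\bv)$ by $(M\bu,(M^{-1})^{\sf T}\bv)$. All dot products are preserved. The reductions of $M$ modulo the primes $p\mid m$ are independent and uniform in the groups ${\rm GL}_n(\Z_p)$.

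The group ${\rm GL}_n(\Z_p)$ acts transitively on the pairs of nonzero vectors $(\bu,\bv)$ with $\ip{\bu}{\bv}=0$. Indeed, $\bu$ extends to a basis of $\bv^\perp$, to which we may append a vector whose dot product with $\bv$ is $1$. There are fewer than $p^{2n-1}$ such pairs. In exactly $(p-1)^2p^{2n-3}$ of them, the first coordinate of $\bu$ and the last coordinate of $\bv$ are both nonzero.

Hence, for each pair of the family, these two coordinates become units of $\Z_m$ with probability at least $\rho(m)^{-2}$. For some $M$, this happens for at least a fraction $\rho(m)^{-2}$ of the pairs. Scaling their vectors by units gives a normal family.
\end{pf}

\begin{lemma}
\label{lem:types}
Suppose that $k^*(m',n)\leq m'Q$ for every $m'\mid m$. Then $k(m,n)\leq\rho(m)^5mQ$.
\end{lemma}

\begin{pf}
Take a matching family in $\Z_m^n$, and let $N_{s,t}$ be the number of its pairs of type $(s,t)$. Put $m'=m/\gcd(m,st)$. Lift these pairs to integer vectors and write them as $(s\bu_i',t\bv_i')$. Then $m$ divides $st\ip{\bu_i'}{\bv_j'}$ if and only if $m'$ divides $\ip{\bu_i'}{\bv_j'}$.

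If $m'=1$, it follows that $N_{s,t}\leq1$. Otherwise, the pairs $(\bu_i',\bv_i')$ form a matching family in $\Z_{m'}^n$. They have type $(1,1)$ there, because $m'$ divides both $m/s$ and $m/t$. By Lemma \ref{lem:11}, in both cases
$$N_{s,t}\leq\rho(m)^2mQ/\gcd(m,st).$$

It remains to show that $\sum_{s,t\mid m}1/\gcd(m,st)\leq\rho(m)^3$. This sum is multiplicative in $m$. For $m=p^e$, it equals
$$\sum_{j<e}\frac{j+1}{p^j}+\binom{e+2}{2}\frac1{p^e}\leq\sum_{j\geq0}\binom{j+2}{2}\frac1{p^j},$$
and the right side is $(1-1/p)^{-3}$.
\end{pf}

\begin{theorem}
\label{thm:general}
For all $m,n\geq2$ and all admissible $\kappa_p$,
$$k(m,n)\leq7\rho(m)^5\tau(m)\,m^{n/2}\prod_{p\mid m}\kappa_p^{e_p}.$$
\end{theorem}

\begin{pf}
If $n=2$, then $D_{ij}=z_i-z_j$, so $k^*(m',2)\leq m'$ for every $m'$. Lemma \ref{lem:types} then gives $k(m,2)\leq\rho(m)^5m$.

Let $n\geq3$, so that $\beta_p\geq\sqrt2\,\kappa_p$. Then
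$$\sum_{c=0}^{e_p}(c+1)\beta_p^c\leq(e_p+1)\beta_p^{e_p}\Big(1-\frac1{\sqrt2\,\kappa_p}\Big)^{-1}.$$
The function $-\ln(1-x/\sqrt2)$ is convex, so $(1-x/\sqrt2)^{-1}\leq(2+\sqrt2)^x$ for $0\leq x\leq1$. By (\ref{eq:adm}), we have $\sum_p1/\kappa_p\leq\pi/2$. Since $(2+\sqrt2)^{\pi/2}<7$, we obtain
$$Q\leq7\tau(m)\,m^{d/2}\prod_{p\mid m}\kappa_p^{e_p}.$$
Theorem \ref{thm:normal} and Lemma \ref{lem:types} complete the proof.
\end{pf}

Our main upper bounds follow by choosing the $\kappa_p$.

\begin{theorem}
\label{thm:main}
The following hold uniformly in $n\geq2$.
\begin{enumerate}
\item If $\Omega(m)=r$, then $k(m,n)\leq7(r+1)^5(2r)^rm^{n/2}$.
\item If $m=pq$ for distinct primes $p$ and $q$, then $k(m,n)=O(m^{n/2})$. Moreover, $k(m,n)\leq(8+o(1))m^{n/2}$ as $\min\{p,q\}\to\infty$.
\item If $m=p^e$, then $k(m,n)\leq224(e+1)m^{n/2}$.
\item As $m\to\infty$, we have $k(m,n)\leq\omega(m)^{\Omega(m)}m^{n/2+o(1)}$. For squarefree $m$, this is at most $m^{n/2+1+o(1)}$.
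\item For all $m$, we have $k(m,n)=O(m^{n/2+1.2})$.
\end{enumerate}
\end{theorem}

\begin{pf}
Write $\omega=\omega(m)$. We use the standard bounds $\rho(m)\leq\omega+1$, $2^\omega\leq\tau(m)\leq2^{\Omega(m)}$ and $\tau(m)=m^{o(1)}$.

Since $\arcsin x\leq\pi x/2$ on $[0,1]$, the choice $\kappa_p=\omega$ is admissible. Theorem \ref{thm:general} then gives 1), 3) and the first claims of 2) and 4). If $m$ is squarefree, then $m\geq\omega!\geq(\omega/3)^\omega$, so $\omega^\omega\leq m^{1+o(1)}$. This completes 4).

For the second claim of 2) with $n\geq3$, take $\kappa_p=\kappa_q=\sqrt2$ in Theorem \ref{thm:normal}. Then
$$Q=(1+2\sqrt2\,p^{d/2})(1+2\sqrt2\,q^{d/2}),$$
which is $(8+o(1))m^{d/2}$. Since $\rho(m)\to1$, Lemma \ref{lem:types} gives the claim. For $n=2$, use $k(m,2)\leq\rho(m)^5m$.

For 5), take $\kappa_p=p^\sigma$ with $\sigma>1$. Since $\arcsin x\leq\frac12\ln\frac{1+x}{1-x}$ for $0\leq x<1$, the Euler product gives
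$$\sum_p\arcsin(p^{-\sigma})\leq\frac12\ln\frac{\zeta(\sigma)^2}{\zeta(2\sigma)}.$$
We have $\zeta(1.2)<5.6$, $\zeta(2.4)>1.38$ and $5.6^2/1.38<23<\exp(\pi)$. By continuity, there is a fixed $\sigma<1.2$ for which this choice is admissible for every $m$. Then $\prod_p\kappa_p^{e_p}=m^\sigma$, and $\rho(m)^5\tau(m)=O(m^{1.2-\sigma})$.
\end{pf}

Consider an MV code with message length $k$ and codeword length $N=m^n$. If $n\geq5$, then part 5) gives $k=O(N^{0.74})$. If $n\leq4$, then the bound $m^{n-1+o(1)}$ of \cite{DGY11} gives $k\leq N^{3/4+o(1)}$. Hence $N\geq k^{4/3-o(1)}$ as $k\to\infty$.

\section{Lower Bounds}
\label{sec:lower}

We give two constructions. The first shows that the exponent $n/2$ in Theorem \ref{thm:main} cannot be lowered. The second shows that the constant in part 1) must grow at least exponentially with $r$.

\subsection{On the Exponent $n/2$}

Pohoata \cite{Poh26} works in a fixed totally real field, and reduces modulo primes that have a prime ideal of degree one above them. To handle every $m$, we let the field depend on $m$.

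\begin{lemma}
\label{lem:squares}
Fix $t\geq1$. For every $m$, there are positive integers $a_1,\ldots,a_t\leq m^{o(1)}$, each a square modulo $m$, such that no nonempty subset of them has a perfect square as its product.
\end{lemma}

\begin{pf}
Write $\omega=\omega(m)$. The squares have index at most $2^{\omega+1}$ in the unit group of $\Z_m$. Among the first $\omega+2^{\omega+1}t+1$ primes, there are therefore distinct primes $\ell_0,\ldots,\ell_t$ that do not divide $m$ and lie in one coset of the squares. They are at most $m^{o(1)}$, because $2^\omega=m^{o(1)}$. Take $a_i=\ell_0\ell_i$.
\end{pf}

\begin{theorem}
\label{thm:lower}
For every fixed $n\geq2$, we have $k(m,n)\geq m^{n/2-o(1)}$ as $m\to\infty$. Consequently, $k(m,n)=m^{n/2+o(1)}$ along every sequence of moduli with $\Omega(m)\ln\omega(m)=o(\ln m)$.
\end{theorem}

\begin{pf}
Fix $t\geq1$, put $\delta=2^t$, and take $a_1,\ldots,a_t$ from Lemma \ref{lem:squares}. The ring $R=\Z[\sqrt{a_1},\ldots,\sqrt{a_t}]$ is an order in a totally real field of degree $\delta$. The numbers $\alpha_S=\prod_{i\in S}\sqrt{a_i}$, where $S\subseteq[t]$, form a $\Z$-basis of $R$, and $\alpha_S$ has trace $0$ when $S\neq\emptyset$. Sending each $\sqrt{a_i}$ to a square root of $a_i$ modulo $m$ defines a surjective ring homomorphism $\psi:R\to\Z_m$. If $\gamma\neq0$ and $\psi(\gamma)=0$, then
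\begin{equation}
\label{eq:norm}
|{\rm Norm}(\gamma)|=[R:\gamma R]\geq[R:\ker\psi]=m.
\end{equation}

Let $B=\sum_S\alpha_S=m^{o(1)}$ and
$$H=\big\lfloor m^{1/(2\delta)}/(B\sqrt n)\big\rfloor=m^{1/(2\delta)-o(1)}.$$
Let $X$ be the set of elements of $R$ whose coefficients in the above basis lie in $[0,H)$. Let $Y$ be the set of elements whose coefficients lie in $[0,H^2)$ and whose coefficient of $\alpha_\emptyset=1$ is zero. To each $(\bx,y)\in X^d\times Y$, we attach the vectors
$$\bu=(1,\bx,\ip{\bx}{\bx}+y),\quad\bv=(\ip{\bx}{\bx}-y,-2\bx,1)$$
in $R^n$. If $\bv'$ is attached to $(\bx',y')$, then
$$\gamma=\ip{\bu}{\bv'}=\ip{\bx-\bx'}{\bx-\bx'}+y-y'.$$
The trace of $y-y'$ is zero, and the trace of a nonzero square is positive. Hence $\gamma=0$ if and only if $\bx=\bx'$ and $y=y'$.

Every conjugate of $\gamma$ has absolute value at most
$$dB^2H^2+BH^2<nB^2H^2\leq m^{1/\delta}.$$
By (\ref{eq:norm}), $\psi(\gamma)=0$ only if $\gamma=0$. Applying $\psi$ to all coordinates therefore gives a matching family in $\Z_m^n$ of size
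$$H^{d\delta+2(\delta-1)}=H^{n\delta-2}=m^{n/2-1/\delta-o(1)}.$$
Since $t$ is arbitrary, the first claim follows. The second then follows from part 4) of Theorem \ref{thm:main}.
\end{pf}

The condition in Theorem \ref{thm:lower} holds for prime powers and whenever $\Omega(m)$ is bounded. It also holds on a set of density 1, since $\Omega(m)\leq2\ln\ln m$ for almost all $m$ by the Hardy--Ramanujan theorem.

\subsection{A Counterexample in $\Z_m^3$}

For $n=2$, the pairs $((a,b),(-b,a))$, one for each point of the projective line over $\Z_m$, form a family of size $m\prod_{p\mid m}(1+1/p)$. This already exceeds (\ref{eq:conj}), but only by a factor $O(\log\log m)$. For $n=3$ we obtain a much larger factor.

Let $p\equiv3\pmod4$ be a prime. For integers $s$ and $w$, let $x$ be the integer nearest to $2s/3$, and put
$$z=sx+w,\qquad h=z-\tfrac34x^2 .$$
Thus $(x,z)$ is a point on the line with slope $s$ and intercept $w$. We call $h$ the {\em height} of $(s,w)$. Note that $x=2j$ if $s=3j$, and that $x=2j+1$ if $s\in\{3j+1,3j+2\}$. Let $L=3$ if $x$ is even and $L=2$ if $x$ is odd. We define $G_p$ to be the set of all $(s,w)\in\Z^2$ such that
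\begin{equation}
\label{eq:G}
\begin{split}
&w\equiv-s^2\pmod4\quad{\rm and}\\
&\tfrac23s^2<h<Lp-\tfrac32x^2 .
\end{split}
\end{equation}
To each $g=(s,w)\in G_p$, we attach the integer vectors
$$\bu(g)=(1,x,z),\qquad\bv(g)=(-w,-s,1),$$
which satisfy $\ip{\bu(g)}{\bv(g)}=0$.

\begin{lemma}
\label{lem:tri}
{\em (Triangular Property)}
Let $g,g'\in G_p$ be distinct, with heights $h\geq h'$. Then $p$ does not divide $\ip{\bu(g)}{\bv(g')}$.
\end{lemma}

\begin{pf}
We mark the quantities that belong to $g'$ with a prime. Let $D=\ip{\bu(g)}{\bv(g')}=z-z'-s'(x-x')$. Completing the square gives
\begin{equation}
\label{eq:sq}
D=h-h'+\tfrac34\big(x-\tfrac23s'\big)^2-\tfrac34\big(x'-\tfrac23s'\big)^2 .
\end{equation}

We first show that $D>0$. Since $x'$ is the unique integer nearest to $2s'/3$, we have $D\geq0$, with equality only if $x=x'$ and $h=h'$. In that case $z=z'$, and so $s\neq s'$ because $g\neq g'$. Then $x=2j+1$ and $\{s,s'\}=\{3j+1,3j+2\}$ for some $j$. By (\ref{eq:G}), we have modulo 4 that
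$$z-z'\equiv(s-s')(x-s-s')=\pm(4j+2),$$
which contradicts $z=z'$.

Next, $\frac34(x-\frac23s')^2\leq\frac32x^2+\frac23s'^2$. Hence (\ref{eq:G}) and (\ref{eq:sq}) give
$$D\leq\big(h+\tfrac32x^2\big)-\big(h'-\tfrac23s'^2\big)<Lp .$$

Finally, $D=(sx+w)-(s'x+w')$, so
$$D\equiv s(x-s)-s'(x-s')\pmod4 .$$
If $x$ is odd, then both terms are even. So $D\neq p$, and we know that $0<D<2p$. If $x=2j$, then $s=3j$ and
$$D\equiv(s'-j)^2-(s-j)^2\equiv(s'-j)^2\pmod4 .$$
So $D\equiv0$ or $1$, whereas $p\equiv3$ and $2p\equiv2\pmod4$. Hence $D\notin\{p,2p\}$, and we know that $0<D<3p$.
\end{pf}

\begin{lemma}
\label{lem:count}
The set $G_p$ is nonempty, and $|G_p|=c_0p^{3/2}+O(p)$, where
$$c_0=\frac12+\frac{2\sqrt6}9=1.0443\ldots$$
\end{lemma}

\begin{pf}
We have $(0,4)\in G_p$. Only values $s=O(\sqrt p)$ occur in $G_p$, and for these $\frac32x^2=\frac23s^2+O(\sqrt p)$. For fixed $s$, the congruence in (\ref{eq:G}) confines $h$ to an arithmetic progression with difference 4. The number of valid $w$ is therefore
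$$\tfrac14\max\{0,\,Lp-\tfrac43s^2\}+O(\sqrt p).$$
For fixed $L$, the integral of $\max\{0,Lp-\frac43s^2\}$ over all real $s$ is $\frac2{\sqrt3}(Lp)^{3/2}$. We have $L=3$ for one residue class of $s$ modulo 3, and $L=2$ for the other two. Comparing the sum over each class with the integral gives
$$|G_p|=\frac1{2\sqrt3}\Big(\frac13\,3^{3/2}+\frac23\,2^{3/2}\Big)p^{3/2}+O(p),$$
and the coefficient equals $c_0$.
\end{pf}

Since $c_0>1$, each prime now contributes a constant gain.

\begin{theorem}
\label{thm:counter}
Let $m$ be the product of the first $r$ primes that are congruent to $3$ modulo $4$. As $r\to\infty$,
$$k(m,3)\geq(c_0-o(1))^r\,m^{3/2}.$$
In particular, $k(m,3)\geq m^{3/2+0.04/\ln\ln m}$ for all large $r$.
\end{theorem}

\begin{pf}
Let the primes be $p_1<\cdots<p_r$, and let $G=G_{p_1}\times\cdots\times G_{p_r}$. The sum of the heights of a tuple in $G$ is a multiple of $1/4$ in the interval $(0,3rp_r)$. Hence there is a set $\Gamma\subseteq G$ of at least $|G|/(12rp_r)$ tuples on which this sum is constant.

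For $\mathbf{g}=(g_1,\ldots,g_r)\in\Gamma$, let $\bu(\mathbf{g}),\bv(\mathbf{g})\in\Z_m^3$ be the vectors that are congruent to $\bu(g_i),\bv(g_i)$ modulo $p_i$ for every $i$. Then $\ip{\bu(\mathbf{g})}{\bv(\mathbf{g})}=0$.

Conversely, suppose that $\ip{\bu(\mathbf{g})}{\bv(\mathbf{g}')}=0$, where $\mathbf{g},\mathbf{g}'\in\Gamma$. By Lemma \ref{lem:tri}, for every $i$, either $g_i=g_i'$ or the height of $g_i$ is smaller than that of $g_i'$. The two sums of heights are equal, so $\mathbf{g}=\mathbf{g}'$. We have thus obtained a matching family of size $|\Gamma|$.

By Lemma \ref{lem:count}, $|G|=(c_0+o(1))^rm^{3/2}$. The prime number theorem for arithmetic progressions gives $p_r=O(r\ln r)$ and $r=(1+o(1))\ln m/\ln\ln m$. Both claims follow, since $\ln c_0>0.043$.
\end{pf}

\section{Concluding Remarks}
\label{sec:con}

Let $C(r)$ be the supremum of $k(m,n)/m^{n/2}$ over all $n\geq2$ and all $m$ with $\Omega(m)=r$. Theorems \ref{thm:main} and \ref{thm:counter} show that
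$$(c_0-o(1))^r\leq C(r)\leq7(r+1)^5(2r)^r .$$
We do not know whether $C(r)$ grows only exponentially, nor whether (\ref{eq:conj}) fails for any fixed $n\geq4$.

The natural replacement for (\ref{eq:conj}) is the statement that $k(m,n)\leq m^{n/2+o(1)}$ for all $m$. We have proved it for almost all $m$, but not for very smooth moduli such as $6^e$ or the product of the first $r$ primes. The loss comes from condition (\ref{eq:adm}), which is needed because the relation $\ip{\bu_i}{\bv_j}\equiv0\pmod p$ is not symmetric in $i$ and $j$. A loss of the same form, $\omega(m)^{O(\omega(m))}$, appears in Gabdullin's bound \cite{Gab16} for sets with no square differences modulo a squarefree $m$.

Our argument allows the constant $1.2$ to be replaced by any number larger than the root $\sigma_0=1.1923\ldots$ of $\sum_p\arcsin(p^{-\sigma})=\pi/2$. This constant was found by van de Lune \cite{vdL83} in connection with the sign of the real part of the Riemann zeta function.

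\begin{thebibliography}{99}

\bibitem{Alo98}
N.~Alon, ``On the capacity of digraphs,'' {\em European J. Combin.}, vol.~19, pp.~1--5, 1998.

\bibitem{BDL14}
A.~Bhowmick, Z.~Dvir, and S.~Lovett, ``New bounds for matching vector families,'' {\em SIAM J. Comput.}, vol.~43, 2014; arXiv:1204.1367.

\bibitem{CLWZ13}
Y.~M. Chee, S.~Ling, H.~Wang, and L.~F. Zhang, ``Upper bounds on matching families in $\Z_{pq}^n$,'' {\em IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1301.0980.

\bibitem{CPZ25}
A.~Cohen, C.~Pohoata, and D.~Zakharov, ``Lower bounds for incidences,'' {\em Invent. Math.}, 2025.

\bibitem{DG26}
D.~Doron and J.~Goodman, ``Low-error extractors,'' arXiv:2612.49346.

\bibitem{DGY11}
Z.~Dvir, P.~Gopalan, and S.~Yekhanin, ``Matching vector codes,'' {\em SIAM J. Comput.}, vol.~40, pp.~1154--1178, 2011.

\bibitem{DH13}
Z.~Dvir and G.~Hu, ``Matching-vector families and LDCs over large modulo,'' in {\em Proc. APPROX-RANDOM}, 2013; arXiv:1304.4819.

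\bibitem{Efr12}
K.~Efremenko, ``3-query locally decodable codes of subexponential length,'' {\em SIAM J. Comput.}, vol.~41, 2012.

\bibitem{Gab16}
M.~Gabdullin, ``Sets avoiding squares in $\Z_m$,'' arXiv:1610.04885.

\bibitem{GKV92}
L.~Gargano, J.~K\"orner, and U.~Vaccaro, ``Qualitative independence and Sperner problems for directed graphs,'' {\em J. Combin. Theory Ser. A}, vol.~61, 1992.

\bibitem{GGMT24}
W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``Marton's conjecture in abelian groups with bounded torsion,'' arXiv:2404.02244.

\bibitem{Gro00}
V.~Grolmusz, ``Superpolynomial size set-systems with restricted intersections mod 6 and explicit Ramsey graphs,'' {\em Combinatorica}, vol.~20, 2000.

\bibitem{HPVZ26}
Z.~Hunter, C.~Pohoata, J.~Verstra\"ete, and S.~Zhang, ``Large point-line matchings and small Nikodym sets,'' arXiv:2601.19879.

\bibitem{KT00}
J.~Katz and L.~Trevisan, ``On the efficiency of local decoding procedures for error-correcting codes,'' in {\em Proc. STOC}, 2000.

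\bibitem{Lov79}
L.~Lov\'asz, ``On the Shannon capacity of a graph,'' {\em IEEE Trans. Inf. Theory}, vol.~25, pp.~1--7, 1979.

\bibitem{vdL83}
J.~van de Lune, ``Some observations concerning the zero-curves of the real and imaginary parts of Riemann's zeta function,'' Report ZW 201/83, Mathematisch Centrum, Amsterdam, 1983.

\bibitem{Poh26}
C.~Pohoata, ``The sharp exponent for the minimal distance problem,'' arXiv:2607.20422.

\bibitem{Yek08}
S.~Yekhanin, ``Towards 3-query locally decodable codes of subexponential length,'' {\em J. ACM}, vol.~55, pp.~1--16, 2008.

\bibitem{YGK12}
C.~Yuan, Q.~Guo, and H.~Kan, ``A novel elementary construction of matching vectors,'' {\em Inform. Process. Lett.}, vol.~112, 2012.

\end{thebibliography}

\end{document}
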